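# A short proof that finite-crossing Turing machines have regular store languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friesen, Ibarra, Jirásek and McQuillan proved that the store language of a finite-crossing Turing machine is regular. They also proved that, when reversal-bounded counters are added, the store language is accepted by a machine with such counters and no worktape. We give short, effective proofs of both results. They rest on one observation: histories of individual tape cells can be merged into a computation as soon as neighbouring cells agree on their shared steps.

## 1. Introduction

### The theorems

We use the model of [1]. A machine $M=(Q,\Sigma,\Gamma,\delta,q_0,F)$ is nondeterministic. It has a one-way input ending in a marker $\triangleleft$, and one worktape, which is infinite in both directions and initially filled with the blank $\sqcup$. A transition reads an input letter, $\triangleleft$, or the empty word $\lambda$. It changes the state, rewrites the scanned tape symbol (possibly to a blank), and moves left, moves right or stays. A computation is *accepting* if it reads the whole input, including $\triangleleft$, and ends in $F$.

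A *store configuration* is a word $q\,x\,a{\uparrow}\,y$. Here $q$ is the state and $a$ is the scanned symbol. The word $x$ is the tape to the left of the head without its leading blanks, and $y$ is the tape to the right without its trailing blanks. The *store language* $S(M)$ is the set of store configurations that occur in accepting computations.

The machine is *$k$-crossing* if every accepting computation crosses each boundary between adjacent cells at most $k$ times.

**Theorem 1.** *If $M$ is $k$-crossing, then $S(M)$ is regular. A nondeterministic finite automaton (NFA) for $S(M)$ can be computed from $M$ and $k$ in time $|M|^{O(k+1)}$.*

This covers finite-visit machines, because each crossing ends in a visit to one of two cells. It covers finite-turn machines, because the head turns between consecutive crossings of a boundary.

A machine may also have $t$ counters, which hold nonnegative integers and start at zero. A counter transition reads input and changes state as above, but leaves the tape alone. It tests one counter for "$=0$" or "$>0$", and then adds $-1$, $0$ or $1$ to it. Store configurations get the suffix $C_1^{z_1}\cdots C_t^{z_t}$, where $z_j$ is the value of counter $j$. The machine is *$r$-reversal-bounded* if, in every accepting computation, each counter switches between increasing and decreasing at most $r$ times.

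**Theorem 2.** *If a machine $M$ with counters is $k$-crossing and $r$-reversal-bounded, then $S(M)$ is accepted by a one-way nondeterministic machine with $1$-reversal-bounded counters and no worktape. This machine can be computed from $M$, $k$ and $r$.*

### Previous work

Store languages were known to be regular for pushdown automata [2] and for finite-turn Turing machines [3]. The finite-turn case with counters is also in [3]. Apart from the time bound, Theorems 1 and 2 are due to Friesen, Ibarra, Jirásek and McQuillan [1, Theorem 4 and Proposition 7]. I know of no other published proof.

Their proof stores a computation as a doubly linked list on $2k$ tracks. A further track and a marked alphabet record one intermediate configuration. A two-way automaton checks six conditions on this encoding, and a geometric argument rules out cycles in the list. The proof then invokes the regularity of languages accepted by two-way automata. With counters, it invokes the Gurari–Ibarra theorem that finite-crossing two-way reversal-bounded counter machines can be made one-way [5].

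### What is new

The contribution is the proof, together with the time bound that it yields. There are three simplifications.

1. We cut the computation at the configuration of interest. Only the endpoints of the two halves matter, so nothing is recorded in mid-computation.
2. We treat the head as an ordinary letter and never follow it. This removes the pointers, the two-way machines and both conversion theorems. It also removes the case-by-case compatibility test of the classical crossing-sequence method (see [7, Section 2]). Stay moves need no preprocessing, and the head may start and stop anywhere.
3. We assemble a computation by assigning times to its steps, one cell after another. There are then no cycles to rule out.

The ingredients have precedents. Using boundary data as automaton states is the idea behind crossing sequences [6]. Lemma 3 is an instance of the reconstruction of a word from its projections in trace theory [10], and its proof uses time stamps in the spirit of Lamport [11]. Lemma 4 is a variant of results on bounded length-preserving rewriting by Ravikumar [8] and by Jonsson and Nilsson [9]. Store languages are related to forward and backward reachability in [4]. Dividing a reversal-bounded computation into phases is standard [12].

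None of these results is assumed. We use only the effective closure of regular languages under intersection and finite transductions [13].

## 2. Rewriting, one cell at a time

Fix a finite alphabet $A$ and a finite set $R$ of rules. Each rule is either *short*, $a\to b$, or *long*, $aa'\to bb'$, where $a,a',b,b'\in A$. A *derivation* applies finitely many rules in succession to factors of a word. We call the positions of the word *cells*. A long rule is applied at the boundary between two cells.

What a single cell can do is described by a directed multigraph $G$ with vertex set $A$, whose edges are labelled by rules:

- A short rule $a\to b$ gives an edge from $a$ to $b$.
- A long rule $aa'\to bb'$ gives an *east edge* from $a$ to $b$ and a *west edge* from $a'$ to $b'$. The name says on which side the other cell lies.

In a derivation, each cell traces a walk in $G$, possibly of length zero. This walk is its *history*.

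For a walk $h$, let $\operatorname{east}(h)$ be the list of labels of its east edges, in order. Define $\operatorname{west}(h)$ likewise. We say that walks $h_1,\dots,h_n$ *match* if

$$\operatorname{west}(h_1)=\operatorname{east}(h_n)=\lambda,\qquad \operatorname{east}(h_i)=\operatorname{west}(h_{i+1})\quad(1\le i<n).$$

**Lemma 3.** *Walks $h_1,\dots,h_n$ are the histories of the cells in some derivation if and only if they match.*

*Proof.* In a derivation, both $\operatorname{east}(h_i)$ and $\operatorname{west}(h_{i+1})$ list the rules applied between cells $i$ and $i+1$. No rule reaches past either end of the word. So the histories match.

Conversely, suppose the walks match. Pair the $j$th east step of $h_i$ with the $j$th west step of $h_{i+1}$. These two steps are the halves of one long rule. An *event* is such a pair, or a single step labelled by a short rule.

Give the steps of $h_1$ strictly increasing rational times. Once $h_i$ has been timed, give each west step of $h_{i+1}$ the time of its partner. These times increase strictly along $h_{i+1}$. Since $\mathbb Q$ is dense and has no endpoints, we can time the remaining steps so that times increase strictly along all of $h_{i+1}$.

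Now start each cell at the first vertex of its walk, and perform the events in order of time. Events with equal times involve disjoint cells, so ties may be broken arbitrarily. Each cell takes the steps of its own walk in order. Hence every event finds the letters it needs and is a valid application of its rule. ∎

Write $u\Rightarrow_k v$ if some derivation from $u$ to $v$ applies at most $k$ long rules at each boundary. The use of short rules is not limited.

**Lemma 4.** *If $K\subseteq A^*$ is regular, then the following sets are effectively regular:*

$$\operatorname{post}_k(K)=\{v: u\Rightarrow_k v\text{ for some }u\in K\},\qquad \operatorname{pre}_k(K)=\{u: u\Rightarrow_k v\text{ for some }v\in K\}.$$

*Proof.* Define an NFA over $A\times A$ whose states are the lists of at most $k$ long rules. The empty list is its only initial state and its only final state. For every walk $h$ from $a$ to $b$ whose two lists have length at most $k$, include the transition

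$$\operatorname{west}(h)\xrightarrow{\ (a,b)\ }\operatorname{east}(h).$$

By Lemma 3, this NFA accepts $(a_1,b_1)\cdots(a_n,b_n)$ exactly when $a_1\cdots a_n\Rightarrow_k b_1\cdots b_n$. Restrict one coordinate to $K$ and project onto the other.

To compute the transitions, search from each $(a,\lambda,\lambda)$ in the finite graph of triples (current letter, west list so far, east list so far), keeping both lists of length at most $k$. ∎

## 3. Proof of Theorem 1

**Forget the input.** A store configuration does not mention the input. So all that matters is that the symbols read form some word of $\Sigma^*\triangleleft$, and one bit checks this. Let $P=Q\times\{0,1\}$. A transition from $q$ to $q'$ gives a *move* from $(q,e)$ to $(q',e')$, with the same action on the store, in each of these cases:

- it reads $\lambda$, and $e=e'$;
- it reads a letter of $\Sigma$, and $e=e'=0$;
- it reads $\triangleleft$, and $e=0$, $e'=1$.

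Accepting computations thus correspond to executable sequences of moves from $p_0=(q_0,0)$ to $P_F=F\times\{1\}$.

**Write moves as rules.** Let $A=\Gamma\cup(P\times\Gamma)$. The letter $[p,a]$ stands for a cell that holds $a$ and is scanned in state $p$. A move from $p$ to $p'$ that replaces $a$ by $b$ gives the following rules, for all $c\in\Gamma$:

$$\begin{aligned}
[p,a]&\to[p',b] &&\text{if it stays,}\\
[p,a]\,c&\to b\,[p',c] &&\text{if it goes right,}\\
c\,[p,a]&\to[p',c]\,b &&\text{if it goes left.}
\end{aligned}$$

Put $I=\sqcup^*[p_0,\sqcup]\sqcup^*$ and $T=\Gamma^*(P_F\times\Gamma)\Gamma^*$. The derivations from $I$ to $T$ are exactly the accepting computations, each viewed on a finite interval of tape that contains all the cells it visits. A long rule is applied at a boundary exactly when the head crosses that boundary.

For $w=x\,[(q,e),a]\,y$, let $\operatorname{code}(w)=q\,x'a{\uparrow}\,y'$, where $x'$ is $x$ without leading blanks and $y'$ is $y$ without trailing blanks. This is the store configuration that $w$ represents. A nondeterministic finite transducer computes it by guessing, and then verifying, $q$ and the point where the trailing blanks begin.

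**Cut the computation.** We claim that

$$S(M)=\operatorname{code}\bigl(\operatorname{post}_k(I)\cap\operatorname{pre}_k(T)\bigr).$$

A word in the intersection lies on a derivation from $I$ to $T$, so its code is in $S(M)$. Conversely, take an accepting computation through a given store configuration. View it as a derivation from $u\in I$ to $v\in T$, and cut it at the word $w$ that represents this configuration. Since $M$ is $k$-crossing, $u\Rightarrow_k w\Rightarrow_k v$. This proves the claim, and Lemma 4 shows that $S(M)$ is effectively regular.

The graph searched in Lemma 4 has at most $|A|(|R|+1)^{2k}$ vertices, and the remaining operations take polynomial time. This gives the time bound. ∎

## 4. Proof of Theorem 2

The cell histories show how often each rule is used. We therefore reduce the correctness of the counter tests to counting.

**Rules.** Delete all transitions that decrement a counter after finding it zero, since they can never be executed. Form moves and tape rules as in Section 3. Represent each counter move by a *test* followed by an *update*. Both are short rules that preserve the tape symbol, and they pass through a fresh state belonging to that move.

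The rules themselves do not enforce the tests. Call a derivation from $I$ to $T$ *legal* if all its tests are true when its updates are carried out starting from zero. The legal derivations are exactly the accepting computations of $M$, viewed on finite intervals as before.

Finally, add to the state a *phase* in $\{1,\dots,m\}$, where $m=2t(2r+1)+1$. The phase is $1$ in $I$ and arbitrary in $T$. The existing rules preserve it, and new short rules raise it by one and do nothing else. The map $\operatorname{code}$ ignores the phase and is undefined on words with a fresh state.

**Legality by counting.** Fix a counter and a phase. Let $B$ be the net change of the counter in all earlier phases. Let $U$ and $D$ be its numbers of increments and decrements in this phase. Consider the conditions:

1. If the phase tests this counter for "$=0$", then $B=U=D=0$.
2. If the phase tests this counter for "$>0$", then $B>D$.

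During the phase, the value of the counter lies between $B-D$ and $B+U$. So a derivation from $I$ to $T$ that satisfies (1) and (2) for all counters and phases is legal.

Conversely, every accepting computation can be divided into phases so that (1) and (2) hold. Call a nonzero update *critical* if its sign is opposite to that of the previous nonzero update of its counter, or if it takes the counter from $0$ to $1$ or from $1$ to $0$. Each counter has at most $r$ updates of the first kind. It has at most $r+1$ of the second kind, since each monotone stretch contains at most one.

Give each critical update a phase of its own, and give one phase to each stretch before, between and after these updates. This uses at most $m$ phases. A phase that contains a test contains no critical update. In such a phase, each counter is therefore monotone, and either stays zero or stays positive. If it stays zero, then $B=U=D=0$. If it stays positive, then $B-D$ is its least value in the phase, so $B>D$.

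**The acceptor.** The input has the form $s\,C_1^{z_1}\cdots C_t^{z_t}$. While reading $s$, the acceptor guesses, letter by letter, a word $w=w_1\cdots w_n$ with $\operatorname{code}(w)=s$. For each $i$ it guesses, edge by edge on $\lambda$-moves, a walk $h_i$ ending at $w_i$ and a walk $h_i'$ starting at $w_i$. Its finite control checks that:

- $h_1,\dots,h_n$ match and $h_1',\dots,h_n'$ match, with all east and west lists of length at most $k$;
- the first vertices of the $h_i$ spell a word $u\in I$, and the last vertices of the $h_i'$ spell a word $v\in T$.

By Lemma 3, the successful guesses are exactly the histories of pairs of derivations $u\Rightarrow_k w\Rightarrow_k v$. The acceptor also checks (1) and (2) for the combined derivation, together with:

3. For each $j$, the net change of counter $j$ in the derivation from $u$ to $w$ equals $z_j$.

Tests and updates are short rules, so each application appears as exactly one guessed edge. That edge also shows the phase. After negative terms are moved to the other side, (1)–(3) form a fixed Boolean combination of comparisons between counts of guessed edges and input letters. The acceptor uses two fresh counters for each comparison, one for each side. It increments them while guessing and reading, and compares them at the end by counting both down. Each counter reverses at most once.

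If the acceptor accepts, then the combined derivation is legal by (1) and (2). By (3), it passes through the store configuration $s\,C_1^{z_1}\cdots C_t^{z_t}$. Conversely, take an accepting computation through this configuration, divide it into phases as above, and cut it at the configuration. Since $M$ is $k$-crossing, the histories of the two halves pass every check. So the acceptor accepts exactly $S(M)$. ∎

## 5. Two remarks on the hypotheses

**A weaker hypothesis suffices.** The proof of Theorem 1 uses only that each word of $S(M)$ occurs in *some* $k$-crossing accepting computation. In contrast, requiring such a computation only for each accepted *input* allows non-recursive store languages [1, Section 5].

**The algorithm must be given $k$.** Let $M$ read $\triangleleft$, run a deterministic Turing machine $Z$ on the blank tape, and stop in a final state if $Z$ halts. Then $M$ has at most one accepting computation, so it is finite-crossing. But $S(M)\ne\emptyset$ exactly when $Z$ halts. Hence no algorithm computes an NFA for $S(M)$ from a finite-crossing $M$ alone.
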